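\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\subjclass{20F05, 20D10, 15A15}
\title[Pairwise generation of soluble groups]{Pairwise generation and coverings\\ of finite soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite non-cyclic group $G$, let $\omega(G)$ be the largest number of elements that generate $G$ pairwise, and let $\sigma(G)$ be the smallest number of proper subgroups whose union is $G$. Lucchini and Mar\'oti proved that $\omega(G)=\sigma(G)$ for the $2$-generated groups of Fitting height at most $2$, leaving open the case of an arbitrary $2$-generated soluble group. We prove the equality, with no restriction on the Fitting height, whenever $G/G''$ is supersoluble. The general case remains open, but we give a lower bound for $\omega(G)$ that depends only on $G/G''$. The main step is a completion theorem for matrices over an arbitrary finite field, concerning a problem raised by Crestani and Lucchini.
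\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite non-cyclic group that can be generated by two elements. The \emph{clique number} $\omega(G)$ is the largest cardinality of a subset of $G$ in which any two distinct elements generate $G$. The \emph{covering number} $\sigma(G)$ is the smallest number of proper subgroups whose union is $G$. A proper subgroup cannot contain a generating pair, so $\omega(G)\leq\sigma(G)$. The two numbers were compared by Blackburn \cite{bl} for the symmetric groups.

When $G$ is soluble, a theorem of Tomkinson \cite{to} gives $\sigma(G)=q+1$, where $q$ is the smallest order of a chief factor with more than one complement. Lucchini and Mar\'oti \cite{lm} proved that $\omega(G)=q+1$ if the Fitting height of $G$ is at most $2$, and raised the problem of deciding whether this holds for every $2$-generated soluble group. For arbitrary Fitting height, Crestani and Lucchini \cite{cl} obtained a lower bound for $\omega(G)$ that grows with the smallest prime divisor of $|G|$.

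We will show that the small primes which occur only inside $G''$ can be ignored. For a non-cyclic soluble group $G$, denote by $p(G)$ the smallest prime $p$ such that either $p$ divides $|G'/G''|$ or the Sylow $p$-subgroup of $G/G'$ is not cyclic.

\begin{thm}\label{main}
If $G$ is a finite non-cyclic $2$-generated soluble group, then
$$\omega(G)\geq p(G)+1.$$
\end{thm}

This solves the problem of Lucchini and Mar\'oti for a class of groups in which no condition is imposed on $G''$.

\begin{cor}\label{super}
Let $G$ be a finite non-cyclic $2$-generated soluble group. If $G/G''$ is supersoluble, then
$$\omega(G)=\sigma(G)=p(G)+1.$$
In particular this holds whenever $G/G'$ has exponent $2$.
\end{cor}

We do not solve the problem for all soluble groups, and in Section \ref{quest} we describe a family that our method does not reach. However we can prove, with no further assumption, that the clique number is decided in the first few terms of the derived series. Let $\rho(n)$ be the largest derived length of a soluble linear group of degree $n$ over a finite field. It is known that $\rho(n)=O(\log n)$ (see \cite{ne}).

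\begin{thm}\label{red}
Let $G$ be a finite non-cyclic $2$-generated soluble group. If $\ell>\rho(2\omega(G)-1)$, then $\omega(G)=\omega(G/G^{(\ell)})$.
\end{thm}

So, if there is a soluble group with $\omega(G)=m<\sigma(G)$, then there is one of derived length $O(\log m)$.

The proofs use the crowns of Gasch\"utz \cite{ga}. These reduce the construction of pairwise generating elements to the following problem in linear algebra, to which Crestani and Lucchini drew attention in \cite{cl}. Let $A_1,\dots,A_m$, with $m\geq 2$, be $n\times n$ matrices over a finite field $F$. We call this family \emph{admissible} if $\rank\begin{pmatrix}A_i&A_j\end{pmatrix}=n$ whenever $i\neq j$. We call it \emph{completable} if there exist $n\times n$ matrices $B_1,\dots,B_m$ over $F$ with
$$\det\begin{pmatrix}A_i&A_j\\B_i&B_j\end{pmatrix}\neq 0\quad\text{whenever } i\neq j.$$
The problem is to decide which admissible families are completable. The difficulty comes from the small fields: over the field with two elements it is already delicate to satisfy three of these conditions simultaneously (see \cite[Section 4]{diam}). Our answer is that a large dimension makes up for a small field.

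\begin{thm}\label{lin}
An admissible family of $m$ matrices of size $n\times n$ over a finite field $F$ is completable, provided that
$$m\leq \frac{(|F|-1)\,n}{2}+1.$$
\end{thm}

By Alon's Combinatorial Nullstellensatz \cite{al}, it suffices to find a monomial with all exponents smaller than $|F|$ in a suitable product of determinants. The existence of such a monomial is a condition of the kind that appears in Fedder's criterion for $F$-purity \cite{fe}, and it is preserved by linear changes of variables over the algebraic closure of $F$. Over the algebraic closure we can use general position to remove the matrices $A_i$ altogether, and we are left with one explicit polynomial. We treat it by passing to leading terms, a familiar device in the theory of Frobenius splittings (see for example \cite{kn}).

Theorem \ref{lin} is proved in Section \ref{matrices}. In Section \ref{lifting} we explain how to lift pairwise generating elements along the derived series, and we deduce Theorem \ref{red}. In Section \ref{small} we deal with the modules that are too small for Theorem \ref{lin}, and we prove Theorem \ref{main} and Corollary \ref{super}. Section \ref{quest} contains some examples and questions.

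\section{Completable families of matrices}\label{matrices}

\noindent{\bf Notation:} $F$ is a finite field of order $f$ and $\overline F$ is its algebraic closure. Matrices act on row vectors, and maps are composed from left to right when they are written on the right. For a family $A_1,\dots,A_m$ we set $C_i=\{z\in F^n\mid zA_i=0\}$ and $c_i=\dim C_i$. The family is admissible if and only if $C_i\cap C_j=0$ whenever $i\neq j$.

\medskip

We first give two other descriptions of the completable families.

\begin{lemma}\label{equiv}
For an admissible family $A_1,\dots,A_m$ the following are equivalent.
\begin{enumerate}
\item The family is completable.
\item There exist an $F$-space $W$ of dimension $2n$ and linear maps $\iota\colon F^n\to W$ and $\pi_i\colon W\to F^n$ such that $\iota\pi_i=A_i$ for every $i$ and $\ker\pi_i\cap\ker\pi_j=0$ whenever $i\neq j$.
\item There exist an $F$-space $W\supseteq F^n$ of dimension $2n$ and pairwise complementary $n$-dimensional subspaces $Y_1,\dots,Y_m$ of $W$ with $Y_i\cap F^n=C_i$ for every $i$.
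\end{enumerate}
\end{lemma}

\begin{proof}
In (2) the map $\iota$ is injective, since $C_1\cap C_2=0$. If we extend the image of the standard basis of $F^n$ to a basis of $W$, then $\pi_i$ has a matrix of the form $\left(\begin{smallmatrix}A_i\\B_i\end{smallmatrix}\right)$. So (1) and (2) are equivalent. To pass from (2) to (3), take $Y_i=\ker\pi_i$. Conversely, if (3) holds, then $F^n/C_i$ is a subspace of $W/Y_i$, and the injection $F^n/C_i\to F^n$ induced by $A_i$ extends to an isomorphism $W/Y_i\to F^n$. This defines $\pi_i$.
\end{proof}

The next lemma uses a well-known example of a scattered subspace (see \cite{bla}).

\begin{lemma}\label{points}
Let $A_1,\dots,A_m$ be admissible, with $c_i\leq 1$ for every $i$. If there are at most $f^n+1-(f^n-1)/(f-1)$ indices $i$ with $c_i=0$, then the family is completable.
\end{lemma}

\begin{proof}
Identify $F^n$ with the field $E$ of order $f^n$ and embed it in $W=E\times E$ by $v\mapsto(v,v^f)$. The $f^n+1$ one-dimensional $E$-subspaces of $W$ are pairwise complementary. Two non-zero vectors $(v,v^f)$ and $(w,w^f)$ lie in the same one if and only if $v/w\in F$. Hence each of the $(f^n-1)/(f-1)$ one-dimensional subspaces of $F^n$ is the intersection of $F^n$ with one of these $E$-subspaces, and the remaining $E$-subspaces meet $F^n$ trivially. Now apply Lemma \ref{equiv}.
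\end{proof}

Let $P\in\overline F[z_1,\dots,z_N]$ and $a=(a_1,\dots,a_N)\in\overline F^N$. We say that $P$ \emph{survives at $a$} if it does not belong to the ideal
$$J_a=\big((z_1-a_1)^f,\dots,(z_N-a_N)^f\big).$$
Equivalently, $P(a+z)$ contains a monomial whose exponents are all smaller than $f$. Since $f$ is a power of the characteristic, $J_a$ contains the $f$-th power of every polynomial that vanishes at $a$.

\begin{lemma}\label{survive}
Let $P$ and $Q$ be polynomials over $\overline F$, possibly in different sets of variables.
\begin{enumerate}
\item Assume that $Q=u\cdot(P\circ\varphi)$, where the rational function $u$ and the rational map $\varphi$ are regular at $a$. If $Q$ survives at $a$, then $P$ survives at $\varphi(a)$.
\item If $P$ is homogeneous and survives at $0$, then it survives at every point.
\item If $P$ is homogeneous, has coefficients in $F$ and survives at $0$, then $P(a)\neq0$ for some $a\in F^N$.
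\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathcal O$ be the local ring at $a$. If $P\in J_{\varphi(a)}$, then $P\circ\varphi$ is an $\mathcal O$-linear combination of $f$-th powers of elements of the maximal ideal of $\mathcal O$. Hence $Q\in J_a\mathcal O$. The ideal $J_a$ is primary for the maximal ideal of $a$, so $Q\in J_a$.

(2) The homogeneous part of highest degree of $P(a+z)$ is $P(z)$.

(3) Replace repeatedly $z_i^f$ by $z_i$. This does not change the values of $P$ on $F^N$, and it lowers the degree of every monomial that it alters. So the monomials of $P$ with all exponents smaller than $f$ keep their coefficients. We obtain a non-zero polynomial of degree smaller than $f$ in each variable, and such a polynomial does not vanish identically on $F^N$.
\end{proof}

Let $X_1,\dots,X_r$ be $2k\times k$ matrices whose entries are independent variables. For a set $I$ of $k$ rows, let $[I]_j$ be the corresponding minor of $X_j$. Fix a set $S$ of $k$ rows, with complement $S^c$, and define
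$$\Delta=\prod_{1\leq j\leq r}[S]_j[S^c]_j\prod_{1\leq i<j\leq r}\det\begin{pmatrix}X_i&X_j\end{pmatrix}.$$

\begin{prop}\label{model}
If $r\leq(f-1)k-1$, then $\Delta$ survives at $0$.
\end{prop}

\begin{proof}
A divisor of a polynomial that survives at $0$ survives at $0$, and the case $r=0$ is trivial. So we may assume $r=(f-1)k-1\geq1$. Label the rows by the integers modulo $2k$ and set $I_s=\{s,s+1,\dots,s+k-1\}$. We may choose the labels so that $S=I_0$ and $S^c=I_k$.

For $s\in\mathbb Z$ let
$$\tau_s=(f-1)s-\lfloor s/k\rfloor+\tfrac12 .$$
Then $\tau_{s+k}=\tau_s+r$. The difference $\tau_s-\tau_{s-1}$ equals $f-2$ if $k$ divides $s$, and $f-1$ otherwise. For $d\in\mathbb Z$ let $s(d)$ be the smallest $s$ with $\tau_s>d$. Then $s(d+r)=s(d)+k$, and exactly $\tau_s-\tau_{s-1}$ integers $d$ satisfy $s(d)=s$. Moreover
\begin{equation}\label{interval}
\{s\in\mathbb Z\mid d<\tau_s<d+r\}=\{s(d),\dots,s(d)+k-1\}.
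\end{equation}

Give every variable in row $s$ of $X_i$ the weight
$$w(i,s)=\cos\frac{(2i-\tau_s)\pi}{r},$$
which depends only on the class of $s$ modulo $2k$. (We are projecting the vertices of a regular $r$-gon in $2k$ directions.) Given $i\neq j$, let $j'$ be the integer with $j'\equiv j\pmod r$ and $i-r<j'<i$. Then
$$w(i,s)-w(j,s)=2\sin\frac{(\tau_s-i-j')\pi}{r}\,\sin\frac{(i-j')\pi}{r}.$$
The last factor is positive, and the other one is never zero because $\tau_s\notin\mathbb Z$. By \eqref{interval}, the rows $s$ with $w(i,s)>w(j,s)$ are precisely the $k$ elements of $I_{s(i+j')}$. Hence the Laplace expansion
$$\det\begin{pmatrix}X_i&X_j\end{pmatrix}=\sum_I\pm[I]_i[I^c]_j$$
has a unique summand of largest weight, the one with $I=I_{s(i+j')}$. As $j$ varies, $i+j'$ runs through the integers strictly between $2i-r$ and $2i$. So the part of largest weight of $\Delta$ is $\pm\Delta_1\cdots\Delta_r$, where
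$$\Delta_i=[I_0]_i[I_k]_i\prod_{2i-r<d<2i}[I_{s(d)}]_i .$$
The polynomials $\Delta_i$ involve disjoint sets of variables. It is therefore enough to find in each of them a monomial with all exponents smaller than $f$.

Fix $i$, omit it from the notation for the minors, and let $a=s(2i-r)$, so that $s(2i)=a+k$. For $2i-r<d<2i$ we have $a\leq s(d)\leq a+k$. Let $\mu_s$ be the number of these $d$ with $s(d)=s$. Then $\mu_s\leq f-1$ for every $s$. Furthermore
\begin{equation}\label{slack}
\mu_s\leq f-2\quad\text{if $k$ divides $s$ or } s\in\{a,a+k\}.
\end{equation}
For $s\in\{a,a+k\}$ this holds because the values $d=2i-r$ and $d=2i$ are not counted.

List the rows of $X_i$ in the order $a,a+1,\dots,a+2k-1$. Order the variables row by row, from left to right, and use the lexicographic order on monomials. Then the leading monomial of every minor is the product of the entries on its main diagonal. For $a\leq s\leq a+k$, the main diagonal of $[I_s]$ occupies the positions
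$$D_s=\{(s+\nu-1,\nu)\mid 1\leq\nu\leq k\},$$
and the sets $D_a,\dots,D_{a+k}$ are pairwise disjoint. Thus the factors $[I_{s(d)}]$ contribute the exponent $\mu_s$ to each variable in $D_s$.

It remains to consider $[I_0][I_k]$. If $k$ divides $a$, this product is $\pm[I_a][I_{a+k}]$, and it adds $1$ to the exponents in $D_a\cup D_{a+k}$. Otherwise let $u$ be the multiple of $k$ with $a<u<a+k$, so that $[I_0][I_k]=\pm[I_u][I_{u+k}]$. The first factor adds $1$ to the exponents in $D_u$. The second one has rows
$$a,\dots,u-1,\ u+k,\dots,a+2k-1,$$
so its main diagonal is contained in $D_a\cup D_{a+k}$. In both cases \eqref{slack} shows that every exponent in the leading monomial of $\Delta_i$ is at most $f-1$.
\end{proof}

Now write $k=c+e$ with $c,e\geq0$, and put $n=2c+e$, so that $2k=n+e$. Let $\beta_j$ and $\gamma_j$ be matrices of variables, of sizes $n\times c$ and $n\times e$. We denote by $\Delta^\circ$ the polynomial obtained from $\Delta$ by setting
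\begin{equation}\label{chart}
X_j=\begin{pmatrix}\beta_j&\gamma_j\\0&I\end{pmatrix}.
\end{equation}
For matrices of this form,
\begin{equation}\label{chartdet}
\det\begin{pmatrix}X_i&X_j\end{pmatrix}=\pm\det\begin{pmatrix}\beta_i&\beta_j&\gamma_i-\gamma_j\end{pmatrix}.
\end{equation}

\begin{cor}\label{affine}
If $r\leq(f-1)k-1$, then $\Delta^\circ$ survives at $0$.
\end{cor}

\begin{proof}
Write the generic matrix $X_j$ as $\left(\begin{smallmatrix}\beta_j&\gamma_j\\ \eta_j&\lambda_j\end{smallmatrix}\right)$, with $\lambda_j$ of size $e\times e$. We have
$$X_j\begin{pmatrix}I&0\\-\lambda_j^{-1}\eta_j&\lambda_j^{-1}\end{pmatrix}=\begin{pmatrix}\beta_j-\gamma_j\lambda_j^{-1}\eta_j&\gamma_j\lambda_j^{-1}\\0&I\end{pmatrix}.$$
Hence $\Delta=\prod_j(\det\lambda_j)^{r+1}\cdot(\Delta^\circ\circ\varphi)$, where $\varphi$ sends each $X_j$ to the pair $(\beta_j-\gamma_j\lambda_j^{-1}\eta_j,\gamma_j\lambda_j^{-1})$. Let $a$ be the point at which every $\lambda_j$ is the identity and all the other blocks are zero. Then $\varphi$ is regular at $a$ and $\varphi(a)=0$. By Proposition \ref{model} and Lemma \ref{survive}(2), $\Delta$ survives at $a$. The result follows from Lemma \ref{survive}(1).
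\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Order the matrices so that $c_1\geq c_2\geq\dots\geq c_m$. Since $c_1+c_2\leq n$, we may set
$$c=c_2,\qquad e=n-2c,\qquad k=n-c,\qquad t=n-c_1,$$
and we have $e\geq0$ and $c\leq t\leq k$. For $i=1,2$ let $M_i$ be a matrix whose rows form a basis of $C_i$. Write
$$d_{ij}=\det\begin{pmatrix}A_i&A_j\\B_i&B_j\end{pmatrix}.$$
We use $\doteq$ for equality up to a non-zero constant factor.

\medskip
\noindent\emph{Step 1: we fix one or two of the matrices $B_i$.} Choose $B_1$ over $F$ so that its first $t$ rows are zero and its last $c_1$ rows span a complement to the row space of $A_1$. Change the basis of the space spanned by the first $n$ rows in $d_{1j}$, so that the new basis includes the rows of $M_1\begin{pmatrix}A_1&A_j\end{pmatrix}$. Then $n$ rows have zero left half, while the left halves of the other $n$ rows are linearly independent. So
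\begin{equation}\label{d1}
d_{1j}\doteq\det\begin{pmatrix}M_1A_j\\ \text{first $t$ rows of }B_j\end{pmatrix}.
\end{equation}

If $e>0$, let $\Omega=\{2,\dots,m\}$. In this case $k\geq(n+1)/2$, so the hypothesis gives $m\leq(f-1)k+\frac12$, that is, $m\leq (f-1)k$.

If $e=0$, let $\Omega=\{3,\dots,m\}$. In this case $c_1=c=t=k=n/2$ and $m\leq(f-1)k+1$. We also fix $B_2$, with its last $k$ rows equal to zero and its first $k$ rows spanning a complement to the row space of $A_2$. As above,
\begin{equation}\label{d2}
d_{2j}\doteq\det\begin{pmatrix}M_2A_j\\ \text{last $k$ rows of }B_j\end{pmatrix}.
\end{equation}
Since $F^n=C_1\oplus C_2$, the matrices $M_1A_2$ and $A_2$ have the same row space. So $d_{12}\neq0$ by \eqref{d1}.

In both cases $r=|\Omega|$ satisfies $r\leq(f-1)k-1$. Regard the entries of the matrices $B_j$, for $j\in\Omega$, as variables, and let $P=\prod_{i<j}d_{ij}$. For $i,j\in\Omega$ the polynomial $d_{ij}$ is homogeneous of degree $n$. Together with \eqref{d1} and \eqref{d2}, this shows that $P$ is homogeneous. By Lemma \ref{survive}(3), it suffices to prove that $P$ survives at $0$.

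\medskip
\noindent\emph{Step 2: a linear substitution.} From now on we work over $\overline F$, and we extend the scalars in the spaces $C_i$. Let $\Psi_j$, for $j\in\Omega$, be $c\times n$ matrices. Let $\Phi$ be an $e\times n$ matrix whose last $k-t=c_1-c$ rows belong to $C_1$, and let $\Phi'$ consist of the first $t-c$ rows of $\Phi$. These matrices will be chosen in Step 3. Substitute
\begin{equation}\label{subst}
B_j=\beta_j\Psi_j+\gamma_j\Phi A_j\qquad(j\in\Omega),
\end{equation}
and let $X_j$ be as in \eqref{chart}. For distinct $i,j\in\Omega$ we have
$$\begin{pmatrix}B_i&B_j\end{pmatrix}=\begin{pmatrix}\beta_i&\beta_j&\gamma_i-\gamma_j\end{pmatrix}\begin{pmatrix}\Psi_i&0\\0&\Psi_j\\ \Phi A_i&0\end{pmatrix}+\gamma_j\Phi\begin{pmatrix}A_i&A_j\end{pmatrix}.$$
The last summand can be removed from $d_{ij}$ by row operations. By \eqref{chartdet} we get
$$d_{ij}\doteq\kappa_{ij}\det\begin{pmatrix}X_i&X_j\end{pmatrix},\qquad\text{where}\quad
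\kappa_{ij}=\det\begin{pmatrix}A_i&A_j\\ \Psi_i&0\\0&\Psi_j\\ \Phi A_i&0\end{pmatrix}.$$
Next, the last $k-t$ rows of $\Phi A_j$ lie in the row space of $M_1A_j$, so they do not contribute to \eqref{d1}. Let $S$ consist of the first $t$ and the last $k-t$ of the $2k$ rows of $X_j$. Up to sign, $[S]_j$ is the minor of $\begin{pmatrix}\beta_j&\gamma_j\end{pmatrix}$ on the first $t$ rows and the first $t$ columns. Therefore
$$d_{1j}\doteq\kappa_{1j}[S]_j,\qquad\text{where}\quad\kappa_{1j}=\det\begin{pmatrix}M_1A_j\\ \Psi_j\\ \Phi'A_j\end{pmatrix}.$$
Finally, if $e=0$, then \eqref{d2} gives
$$d_{2j}\doteq\kappa_{2j}[S^c]_j,\qquad\text{where}\quad\kappa_{2j}=\det\begin{pmatrix}M_2A_j\\ \Psi_j\end{pmatrix}.$$
If all the constants $\kappa_{ij}$ are non-zero, then the substitution \eqref{subst} turns $P$ into a divisor of $\Delta^\circ$. Corollary \ref{affine} and Lemma \ref{survive}(1) then show that $P$ survives at $0$.

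\medskip
\noindent\emph{Step 3: the choice of $\Phi$ and of the $\Psi_j$.} The allowed choices form a vector space over the infinite field $\overline F$, and each $\kappa_{ij}$ is a polynomial function on this space. So it is enough to check that each of them, taken alone, can be made non-zero.

Let $j\in\Omega$. The rows of $M_1A_j$ are linearly independent, since $C_1\cap C_j=0$. The rank of $A_j$ is at least $n-c=c_1+(t-c)$. So we can choose $\Phi'$ such that the rows of $M_1A_j$ and $\Phi'A_j$ are linearly independent, and then complete them to a basis with the rows of $\Psi_j$. This makes $\kappa_{1j}\neq0$. Similarly, when $e=0$, we can make $\kappa_{2j}\neq0$.

Now let $i,j\in\Omega$ be distinct. Let $U$ be the quotient of $\overline F^n\oplus\overline F^n$ by the row space of $\begin{pmatrix}A_i&A_j\end{pmatrix}$, and let $U_i$ and $U_j$ be the images of the two summands. Then $\dim U=n$ and $U=U_i+U_j$. A vector $(v,0)$ has image zero in $U$ if and only if $v\in C_jA_i$. Hence $\dim U_i=n-c_j$, and similarly $\dim U_j=n-c_i$. Moreover $z\mapsto(zA_i,0)$ induces a linear map $\overline F^n\to U_i\cap U_j$ with kernel $C_i+C_j$.

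The subspace $C_i+C_j$ has codimension at least $e$. Its intersection with $C_1$ meets $C_j$ trivially, so it has dimension at most $c_i\leq c$. Thus the image of $C_1$ modulo $C_i+C_j$ has dimension at least $c_1-c$, and there is an allowed $\Phi$ whose rows are linearly independent modulo $C_i+C_j$. The rows of $\begin{pmatrix}\Phi A_i&0\end{pmatrix}$ then span an $e$-dimensional subspace $L$ of $U_i\cap U_j$. The space $U/L$ has dimension $2c$ and is the sum of $U_i/L$ and $U_j/L$, whose dimensions $2c-c_j$ and $2c-c_i$ are at least $c$. So $U/L$ has a basis consisting of $c$ vectors of $U_i/L$ and $c$ vectors of $U_j/L$. Taking representatives of these as the rows of $\Psi_i$ and $\Psi_j$, we obtain $\kappa_{ij}\neq0$.
\end{proof}

\section{Lifting along the derived series}\label{lifting}

In the rest of the paper all groups and modules are finite. A \emph{clique} of length $m$ in a group $G$ is a sequence $g_1,\dots,g_m$ with $\langle g_i,g_j\rangle=G$ whenever $i\neq j$. If $G$ is not cyclic, the terms of a clique are distinct and non-trivial, and $\omega(G)$ is the largest length of a clique. The image of a clique in a factor group is a clique.

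We need some facts about crowns \cite{ga}. Let $G$ be soluble, and choose a set $\mathcal V$ containing one irreducible $G$-module from each isomorphism class that occurs among the complemented chief factors of $G$. To each $V\in\mathcal V$ there corresponds a normal subgroup $R_G(V)\leq C_G(V)$ and an integer $\delta\geq1$ such that
$$C_G(V)/R_G(V)\cong_G V^\delta\qquad\text{and}\qquad G/R_G(V)\cong V^\delta\rtimes H,$$
where $H=G/C_G(V)$ acts diagonally on $V^\delta$.

\begin{prop}\label{crowns}\cite[Proposition 2.4]{lm}
A subset of $G$ generates $G$ if it generates $G$ modulo $R_G(V)$ for every $V\in\mathcal V$.
\end{prop}

Let $H\neq1$ be a soluble group acting faithfully and irreducibly on $V$. Put $F=\End_H(V)$ and $n=\dim_FV$. We regard $H$ as a subgroup of $\GL(n,F)$, and an element of $V^\delta$ as a $\delta\times n$ matrix. The following criterion is due to Crestani and Lucchini \cite{cl}. We use the formulation given in \cite[Section 3]{diam}.

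\begin{prop}\label{criterion}
Assume that $H=\langle h_1,h_2\rangle$. Then $\rank\begin{pmatrix}1-h_1&1-h_2\end{pmatrix}=n$, and $V^\delta\rtimes H$ is $2$-generated if and only if $\delta\leq n$. For $w_1,w_2\in V^\delta$, the elements $h_1w_1$ and $h_2w_2$ generate $V^\delta\rtimes H$ if and only if
$$\rank\begin{pmatrix}1-h_1&1-h_2\\w_1&w_2\end{pmatrix}=n+\delta.$$
\end{prop}

In particular, if $h_1,\dots,h_m$ is a clique in $H$, then the family $1-h_1,\dots,1-h_m$ is admissible. When this family is completable, we say that the clique is \emph{completable on $V$}.

\begin{lemma}\label{lift}
Let $G$ be a $2$-generated soluble group, let $i\geq1$, and let $g_1,\dots,g_m$ be a clique modulo $G^{(i)}$. Assume that, for every irreducible $G$-module $V$ such that $G/C_G(V)$ has derived length $i$, the image of this clique in $G/C_G(V)$ is completable on $V$. Then there exist $u_1,\dots,u_m\in G^{(i)}$ such that $g_1u_1,\dots,g_mu_m$ is a clique modulo $G^{(i+1)}$.
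\end{lemma}

\begin{proof}
We may assume $G^{(i+1)}=1$. Let $V\in\mathcal V$, and let $j\geq0$ be the derived length of $H=G/C_G(V)$. Every non-trivial normal subgroup $N$ of $H$ satisfies $[V,N]=V$. It follows that the $j$-th derived subgroup of $V^\delta\rtimes H$ is $V^\delta$, and in particular $j\leq i$.

If $j<i$, then $G^{(i)}\leq R_G(V)$. In this case $g_1u_1,\dots,g_mu_m$ is a clique modulo $R_G(V)$ for every choice of the $u_s$ in $G^{(i)}$.

Let $\mathcal V_i$ be the set of the $V\in\mathcal V$ with $j=i$. For each of them $G^{(i)}$ maps onto $C_G(V)/R_G(V)$. These quotients are the homogeneous components of the semisimple $G$-module
$$\prod_{V\in\mathcal V_i}C_G(V)/R_G(V),$$
so $G^{(i)}$ maps onto this product. Given $V\in\mathcal V_i$, let $h_s$ be the image of $g_s$ in $H$, and let $B_1,\dots,B_m$ complete the family $1-h_1,\dots,1-h_m$. As $G$ is $2$-generated we have $\delta\leq n$, and we let $w_s$ consist of the first $\delta$ rows of $B_s$. By Proposition \ref{criterion}, $h_1w_1,\dots,h_mw_m$ is a clique in $G/R_G(V)$. We can choose $u_s\in G^{(i)}$ so that $g_su_s$ has image $h_sw_s$ in $G/R_G(V)$, simultaneously for all $V\in\mathcal V_i$. The conclusion follows from Proposition \ref{crowns}.
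\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
Since $\ell\geq2$, the group $G/G^{(\ell)}$ is not cyclic, and $\omega(G)\leq\omega(G/G^{(\ell)})$. Let $m=\omega(G)+1$ and suppose that $G/G^{(\ell)}$ has a clique of length $m$. If $V$ is an irreducible $G$-module and $G/C_G(V)$ has derived length at least $\ell>\rho(2m-3)$, then $V$ has dimension at least $2m-2$ over $\End_G(V)$. By Theorem \ref{lin}, every clique of length $m$ in $G/C_G(V)$ is completable on $V$. Applying Lemma \ref{lift} for $i=\ell,\ell+1,\dots$, we obtain a clique of length $m$ in $G$, a contradiction.
\end{proof}

\section{Modules of small dimension}\label{small}

A clique of length $p+1$ is completable on $V$ as soon as $(f-1)n\geq2p$, where $f=|F|$. To handle the other modules we use Suprunenko's description of the soluble primitive linear groups.

\begin{prop}\label{sup}\cite[Chapter V]{su}
Let $F$ be a finite field and let $M$ be a primitive maximal soluble subgroup of $\GL(d,F)$. There are a factorization $d=be$ and normal subgroups $A\leq B\leq C$ of $M$ with the following properties.
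\begin{enumerate}
\item $A$ is the multiplicative group of a field extension of $F$ of degree $b$, $C=C_M(A)$, and $|M/C|$ divides $b$.
\item $|B/A|=e^2$, and every prime divisor of $e$ divides $|A|$.
\item If $e=\prod_is_i^{a_i}$ is the prime factorization of $e$, then $C/B$ embeds in $\prod_i\Sp(2a_i,s_i)$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{cases}
Let $p$ be an odd prime and let $\pi$ be the set of the primes that are at least $p$. Let $H$ be a non-abelian soluble irreducible subgroup of $\GL(n,F)$, with $(f-1)n<2p$. Then one of the following holds.
\begin{enumerate}
\item $H$ has a normal abelian Hall $\pi$-subgroup.
\item $f=2$, $n$ is a prime and $H\leq\GaL(1,2^n)$.
\item $f=3$, $n=2$ and $p=3$.
\item No element of $H$ whose order is a prime in $\pi$ fixes a non-zero vector.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a system of imprimitivity for $H$ with the largest number $k\geq1$ of blocks. Then $H\leq M\wr\sym(k)$, with $M$ as in Proposition \ref{sup} and $n=kbe$. The subgroup $H\cap A^k$ is abelian and normal in $H$. So (1) holds unless some prime in $\pi$ divides one of the numbers $k!$, $b$ and $|C/A|$.

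A prime divisor of $|\Sp(2a,s)|$ is equal to $s$ or divides $s^j\pm1$ for some $j\leq a$. Hence every prime divisor of $|C/A|$ is at most $e+1$, and it can be equal to $e+1$ only if $e$ is a power of $2$ larger than $1$.

Assume first that $f=2$. If $b=1$, then $A=1$ and $e=1$, so $H$ permutes a basis and fixes its sum. This is impossible, since $H$ is irreducible and non-abelian. Hence $b\geq2$ and $ke<p$. Moreover $e$ is odd, because $|A|$ is odd. So no prime in $\pi$ divides $k!$ or $|C/A|$. If a prime in $\pi$ divides $b$, then $n<2p$ forces $n=b$ to be this prime, and (2) holds.

Assume now that $f\geq3$, so that $n<p$. If (1) fails, then a prime in $\pi$ divides $|C/A|$. This prime must be $p=e+1$, so $n=e=p-1$ is a power of $2$ and $k=b=1$. Then $|A|=f-1$ is even, and the inequality $(f-1)(p-1)<2p$ gives $f=3$. If $p=3$, we have (3).

Let $p\geq5$. Then $p$ is the only prime in $\pi$ that can divide $|H|$. Since $p-1$ is a power of $2$, we have $p\equiv1\pmod4$ and $p\equiv2\pmod3$. By quadratic reciprocity $3$ is not a square modulo $p$, so it generates the cyclic $2$-group $(\mathbb Z/p\mathbb Z)^*$. Consequently every element of order $p$ in $\GL(p-1,3)$ is irreducible, and (4) holds.
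\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p=p(G)$. If $G=\langle x,y\rangle$, then $x,y,xy$ is a clique. So we may assume that $p$ is odd. Let $\pi$ be the set of the primes that are at least $p$. By the definition of $p(G)$, the group $G/G''$ has a normal Hall $\pi$-subgroup $L/G''$, and $G/L$ is cyclic. Applying the Euclidean algorithm in $G/L$ to a generating pair of $G$, we find $x,y\in G$ with $G=\langle x,y\rangle$ and $x\in L$. Consider the sequence
\begin{equation}\label{word}
y,\ xy,\ x^2y,\ \dots,\ x^{p-1}y,\ x.
\end{equation}
For $0\leq i<j<p$, the integer $j-i$ is coprime to the order of $x$ modulo $G''$. So \eqref{word} is a clique modulo $G''$.

We lift this clique by applying Lemma \ref{lift} with $i=2,3,\dots$ in turn. These lifts do not change the clique modulo $G''$. It is therefore enough to prove the following claim.

\medskip
\emph{Let $V$ be an irreducible $G$-module such that $H=G/C_G(V)$ is non-abelian, and denote the images of $x$ and $y$ in $H$ by the same letters. If $h_0,\dots,h_p$ is a clique in $H$ that coincides with \eqref{word} modulo $H''$, then it is completable on $V$.}
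\medskip

Let $F=\End_H(V)$, $f=|F|$ and $n=\dim_FV$. If $(f-1)n\geq2p$, the claim follows from Theorem \ref{lin}. Otherwise we are in one of the cases of Lemma \ref{cases}.

\medskip
\noindent\emph{Case} (1). Let $P$ be the normal abelian Hall $\pi$-subgroup of $H$. The group $H/PH''$ is a $\pi'$-quotient of $G/G''$, so it is cyclic. Since $H/P$ is soluble, it follows that $H/P$ is cyclic. Thus $P\neq1$ and $H''=1$. In particular $x\in P$, $h_p=x$ and $h_j=x^jy$ for $j<p$.

As $V$ is faithful and irreducible, $|P|$ is coprime to $f$ and $C_V(P)=0$. So $V=V_0\oplus V_1$, where $V_0=C_V(x)$ and $V_1=[V,x]$. If $V_0\neq0$, then $P$ leaves $V_0$ invariant and has a non-trivial orbit on it, so $|V_0|\geq p$. Identifying $V_0$ with a field extension of $F$, we find $F$-linear maps $\lambda_0,\dots,\lambda_{p-1}$ of $V_0$ whose pairwise differences are invertible. Define $F$-linear maps $T_0,\dots,T_p$ of $V$ by
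$$(v_0+v_1)T_j=v_0\lambda_j+v_1x^j\quad(j<p),\qquad(v_0+v_1)T_p=v_0+v_1(1-x),$$
for $v_0\in V_0$ and $v_1\in V_1$; if $V_0=0$, the terms involving $v_0$ are absent. Then $T_p$ is invertible. For $0\leq i<j<p$ we have $\langle x^{j-i}\rangle=\langle x\rangle$, so $T_i-T_j$ is also invertible. On $W=V\oplus V$ define
$$(a,b)\pi_j=(b-aT_j)y\quad(j<p),\qquad(a,b)\pi_p=aT_p.$$
The kernels of these maps intersect pairwise trivially. Finally, for $v=v_0+v_1$ put $v\iota=(v_1,vy^{-1}-v_0)$. Then
$$v\iota\pi_j=(vy^{-1}-v_0-v_1x^j)y=v(1-h_j)\quad(j<p),\qquad v\iota\pi_p=v(1-h_p).$$
The claim follows from Lemma \ref{equiv}.

\medskip
\noindent\emph{Case} (2). No $h_j$ is trivial, and at most one of them lies in the abelian group $\GL(1,2^n)$. Such an element fixes no non-zero vector. Each of the others has the form $v\mapsto\lambda v^{2^s}$ with $0<s<n$. It fixes exactly one non-zero vector, since $2^s-1$ is coprime to $2^n-1$. Lemma \ref{points} allows two indices with $c_j=0$, so it applies.

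\medskip
\noindent\emph{Case} (3). The four elements $h_j$ are non-trivial, so their fixed spaces have dimension at most $1$. Lemma \ref{points} allows six indices with $c_j=0$, so it applies again.

\medskip
\noindent\emph{Case} (4). The group $H/H''$ is not cyclic, so $xH''$ is a non-trivial $\pi$-element. Hence the order of $h_p$ is divisible by a prime in $\pi$. The same is true of $h_jh_i^{-1}$ for $0\leq i<j<p$, because this element is congruent to $x^{j-i}$ modulo $H''$. None of these elements fixes a non-zero vector, so $1-h_p$ and all the differences $h_j-h_i$ are invertible. The family is now completed by $B_0=\dots=B_{p-1}=1$ and $B_p=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{super}]
Let $p=p(G)$. By Theorem \ref{main} it suffices to find a factor group of $G$ that is the union of $p+1$ proper subgroups. If the Sylow $p$-subgroup of $G/G'$ is not cyclic, we can take $C_p\times C_p$.

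Otherwise $p$ divides $|G'/G''|$. Since $G/G''$ is supersoluble, $G$ has a factor group $X$ with $|X'|=p$. If $X'$ were central, then $X$ would be nilpotent, with a non-abelian Sylow $p$-subgroup whose abelianization is cyclic. This is impossible. So some $z\in X$ acts non-trivially on $X'$, and $C_X(z)$ is an abelian complement of $X'$. Factoring out the kernel of the action of this complement on $X'$, we obtain a Frobenius group with kernel of order $p$. It is the union of its kernel and its $p$ complements.

Finally, if $G/G'$ has exponent $2$, then every irreducible $G/G'$-module has prime order, so $G/G''$ is supersoluble.
\end{proof}

\section{Examples and questions}\label{quest}

The groups covered by Corollary \ref{super} can have any Fitting height larger than $1$. Let $H_0$ be the dihedral group of order $2p$, with $p$ an odd prime. Define inductively $H_{i+1}=V_i\rtimes H_i$, where $V_i$ is a faithful irreducible $H_i$-module whose characteristic does not divide the order of the socle of $H_i$. If $n_i$ is the dimension of $V_i$ over $\End_{H_i}(V_i)$, then $G_i=V_i^{n_i}\rtimes H_i$ is $2$-generated, has Fitting height $i+3$ and satisfies $G_i/G_i''\cong H_0$. Hence $\omega(G_i)=p+1$, although $|G_i|$ is even and the modules $V_i$ may have characteristic $2$ or $3$.

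Theorem \ref{lin} needs some restriction besides the obvious one $m\leq f^n+1$. Let $f=n=2$ and $m=4$, with $A_1$ of rank $1$ and $A_2=A_3=A_4=1$. Four pairwise complementary subspaces $Y_i$ of dimension $2$ in $F^4$ leave three non-zero vectors uncovered, and these three vectors have sum zero. So no $2$-dimensional subspace meets $Y_1$ in dimension $1$ and the other three trivially. By Lemma \ref{equiv}, this admissible family is not completable.

\begin{question}
For a fixed field $F$, how fast does the largest $m$ for which all admissible families of $m$ matrices of size $n\times n$ are completable grow with $n$? Is the growth polynomial?
\end{question}

When $G/G''$ is not supersoluble, $\sigma(G)$ can be exponentially larger than the dimension of a module on which the cliques must be completed. This is the point at which our method stops.

\medskip
\noindent{\bf Example.} Let $r\geq5$ be a prime for which $3$ is a primitive root, and let $K=C_7\rtimes C_3\leq\GL(3,2)$. The wreath product $K\wr C_r$ has a subgroup
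$$H=C_7^{\,r}\rtimes(C_3^{\,r-1}\rtimes C_r)$$
of index $3$, which acts absolutely irreducibly on the space $V$ of dimension $3r$ over the field with two elements. The group $G=V^{3r}\rtimes H$ is $2$-generated by Proposition \ref{criterion}, and Tomkinson's theorem gives $\sigma(G)=3^{r-1}+1$. On the other hand $p(G)=3$, and Theorem \ref{lin} applies on $V$ only to cliques of length at most $3r/2+1$.

\begin{question}
Is $\omega(G)=\sigma(G)$ for the groups in this example?
\end{question}

\end{document}
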